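\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}
\newcommand\dto{\overset{dist}\longrightarrow}
\newcommand\eps{\varepsilon}
\newcommand\G{\mathcal{G}}
\newcommand\Ent{\operatorname{Ent}}

\begin{document}
\title[CLT in total variation for dependent random variables]
{The central limit theorem in total variation for $m$-dependent and absolutely regular random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Absolute regularity; Central limit theorem; $m$-dependent random variables; Prokhorov's theorem; Relative entropy; Total variation distance}
\subjclass[2020]{60F05, 60G10}

\begin{abstract}
Let $(X_k)$ be a stationary sequence of real random variables and $S_n=\sum_{k=1}^nX_k$. Suppose $(X_k)$ is absolutely regular (for instance, $m$-dependent) and $(S_n-a_n)/b_n$ converges in distribution to a non-degenerate $Y$, where $b_n\to\infty$. With no assumption on moments or on the mixing rate, we prove that
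\begin{gather*}
d_{TV}\Bigl(\frac{S_n-a_n}{b_n},\,Y\Bigr)\to 0\quad\Longleftrightarrow\quad d_{TV}(S_n,\,S_n+x)\to 0\ \text{ for every }x\in\mathbb{R}.
\end{gather*}
Whether or not this holds, $S_n$ and $a_n+b_nY$ can be coupled so that they differ by at most a constant with probability tending to one. We extend Prokhorov's theorem to all absolutely regular sequences, and Barron's entropic central limit theorem to all $\psi$-mixing ones, with conditional laws in place of unconditional ones. Conditioning is essential: there is a bounded $1$-dependent sequence, with bounded joint densities and no periodicity, for which the total variation distance to the normal law tends to $1$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

For i.i.d.\ summands, it is known exactly when the central limit theorem (CLT) holds in a strong sense. By Prokhorov's theorem \cite{PROK} (see also \cite[Chapter 4]{IL}), normalized sums that converge in distribution converge in total variation if and only if one of them has a non-singular law. By Barron's theorem \cite{BARRON}, standardized sums converge in relative entropy if and only if one of them has finite relative entropy.

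\medskip

For dependent summands, convergence in distribution goes back to Hoeffding and Robbins \cite{HOEROB} and Diananda \cite{DIAN}. We refer to \cite{BRAD}, \cite{IL} for the mixing case and to \cite{CSZ}, \cite{HL} for recent bounds in Kolmogorov and Wasserstein distance. Results on the finer structure of the law of the sum assume more: a conditional Cram\'er condition together with moments and fast mixing \cite{GH}, a spectral gap \cite{AD}, or the Markov property \cite{MPP}. The entropic CLTs of \cite{CS}, \cite{JOHN} work with variables regularized by Gaussian noise.

\medskip

Our starting point is the paper of Janson, Pratelli and Rigo \cite{JPR}. They bound the Wasserstein distance $d_W$ between a standardized $m$-dependent sum $W_n$ and a standard normal variable $Z$. Following \cite{PR}, they then pass to total variation distance by means of
\begin{gather}\label{jpr}
d_{TV}(W_n,Z)\le 2\,d_W(W_n,Z)^{1/2}+l_n^{2/3}\,d_W(W_n,Z)^{1/3},
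\end{gather}
where $l_n=2\int_0^\infty t\,\abs{Ee^{itW_n}}\,dt$. This gives convergence in total variation if $l_n$ can be controlled as $n\to\infty$, but it does not say when such convergence takes place. To our knowledge, no counterpart of Prokhorov's or Barron's theorem is available even for stationary $1$-dependent sequences. We give such counterparts here, for a much larger class.

\medskip

Let $(X_k:k\in\mathbb{Z})$ be real random variables and $S_n=\sum_{k=1}^nX_k$. Our assumptions are
\begin{gather}\label{c1}
(X_k)\text{ is stationary and absolutely regular},\\
\label{c2}
\frac{S_n-a_n}{b_n}\dto Y,\quad\text{where }0<b_n\to\infty\text{ and }Y\text{ is non-degenerate}.
\end{gather}
Condition \eqref{c1} covers stationary $m$-dependent, $\psi$-mixing and $\varphi$-mixing sequences, as well as functions of stationary aperiodic Harris chains. In \eqref{c2} the main case is a normal $Y$, but any stable limit is allowed. Define
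$$Y_n=a_n+b_nY,\qquad\phi_n(t)=Ee^{itS_n},\qquad\G_n=\sigma(X_k:k\le0\text{ or }k>n).$$

The main result (Theorem \ref{main}) says that \eqref{c2} always improves itself. There is a constant $h>0$ such that
\begin{gather}\label{blur}
d_{TV}(S_n+hU,\,Y_n)\to0,
\end{gather}
where $U$ is uniform on $[0,1]$ and independent of $(X_k)$. Thus, condition \eqref{c2} only couples $S_n$ and $Y_n$ within $o(b_n)$, and yet they can be coupled within $h$, with probability tending to one. Every obstruction to convergence in total variation therefore lives at bounded scales, and in fact
\begin{gather}\label{iff}
d_{TV}(S_n,Y_n)\to0\quad\Longleftrightarrow\quad d_{TV}(S_n,S_n+x)\to0\ \text{ for every }x.
\end{gather}
For comparison, interpolation arguments such as those of R\"ollin and Ross \cite{RR} require a rate in the right-hand condition.

\medskip

Three further results make \eqref{iff} concrete.

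\emph{Prokhorov's theorem} (Theorem \ref{prok}). If, for a single $L$, the conditional law of $S_L$ given $\G_L$ is non-singular with positive probability, then $d_{TV}(S_n,Y_n)\to0$. The convergence even holds conditionally on $\G_n$, and for this stronger conclusion the condition is necessary.

\emph{Barron's theorem} (Theorem \ref{barron}). Suppose $(X_k)$ is $\psi$-mixing (e.g.\ $m$-dependent), obeys the CLT with the usual standardization, and has finite differential entropy rate. Then the CLT holds in relative entropy if and only if $\phi_n(t)\to0$ for all $t\ne0$.

\emph{The unconditional versions are false} (Theorem \ref{counter}). There is a bounded stationary $1$-dependent sequence such that $(X_1,\ldots,X_n)$ has a bounded density for each $n$, $\phi_n(t)\to0$ for all $t\ne0$, and $d_{TV}(S_n,Y_n)\to1$.

\medskip

Section \ref{prel} collects notation and elementary lemmas. Section \ref{tv} proves \eqref{blur}, \eqref{iff} and the extension of Prokhorov's theorem. Section \ref{ent} deals with relative entropy and with the examples.

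\medskip

All our positive results are limit theorems for stationary sequences. They provide no rate, and we do not address the question, raised in \cite{JPR}, of the best exponents in the Wasserstein bound.

\section{Preliminaries}\label{prel}

For $s\ge0$, let $\beta(s)$ be the total variation distance between the law of the pair $\bigl((X_k:k\le0),\,(X_k:k>s)\bigr)$ and the product of its two marginals. Absolute regularity means that $\beta(s)\to0$, and it implies ergodicity. The sequence is $\psi$-mixing if, for each $\theta>0$, there is $s$ such that
$$\abs{P(F\cap F')-P(F)P(F')}\le\theta\,P(F)P(F')$$
for all $F\in\sigma(X_k:k\le0)$ and $F'\in\sigma(X_k:k>s)$. An $m$-dependent sequence is $\psi$-mixing, and a $\psi$-mixing sequence is absolutely regular; see \cite{BRAD}. Conditions \eqref{c1}--\eqref{c2} are in force until the end of Section \ref{tv}.

\medskip

For a complex measure $\nu$ on $\mathbb{R}$, we write $\norm{\nu}$ for its total variation norm and $\hat\nu(t)=\int e^{itx}\,\nu(dx)$. Functions in $L^1=L^1(\mathbb{R})$ are identified with measures. Thus $d_{TV}$ is half the norm of the difference of two laws. Let
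$$\mu_n=\text{law of }S_n,\qquad\mu_n^*=\text{conditional law of }S_n\text{ given }\G_n.$$
Expectations of random measures are defined by integrating bounded Borel functions.

Fix a real Schwartz function $K$ with $\hat K=1$ on $[-1,1]$ and $\hat K=0$ outside $[-2,2]$. Put $A=\norm{K}$ and $K_\eps(x)=\eps K(\eps x)$. Then
$$\norm{K_\eps}=A,\qquad K_\eps*K_{\eps'}=K_\eps\ \text{ whenever }\eps'\ge2\eps.$$
We need three standard facts.
\begin{itemize}
\item[(F1)] If probability measures $\nu_n$ converge weakly to $\nu$, then $\norm{f*(\nu_n-\nu)}\to0$, uniformly for $f$ in any compact subset of $L^1$.
\item[(F2)] If $f\in L^1$, then $\norm{K_T*f-f}\to0$ as $T\to\infty$.
\item[(F3)] If $v\in L^1$, the support of $\hat v$ is compact, and $\nu$ is a complex measure such that $\hat\nu$ has no zero on that support, then $v=w*\nu$ for some $w\in L^1$.
\end{itemize}
The first two follow from the continuity of translations in $L^1$. The third is Wiener's lemma \cite[Chapter VIII]{KATZ}, applied to $K_T*\nu$ with $T$ large.

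\medskip

Apart from ergodicity, absolute regularity enters Section \ref{tv} only through the next lemma.

\begin{lem}\label{semi}
Let $\eta(\eps)=\sup_nE\norm{K_\eps*(\mu_n^*-\mu_n)}$. Then $\eta(\eps)\to0$ as $\eps\to0$, and
\begin{gather}\label{conv}
\norm{K_\eps*(\mu_{n+n'}-\mu_n*\mu_{n'})}\le\eta(\eps)\qquad\text{for all }n,n'\ge1.
\end{gather}
\end{lem}

\begin{proof}
Fix $s$ and write $S_n=M+G$, where $M=\sum_{s<k\le n-s}X_k$. The joint law of $(X_k:k\le0)$, $(X_k:s<k\le n-s)$ and $(X_k:k>n)$ is within $2\beta(s)$ of the product of the three marginals. The joint law of the first and the third is within $\beta(s)$ of the product of their marginals. Hence, the conditional law of $M$ given $\G_n$ differs from the law of $M$ by at most $6\beta(s)$ in expected norm. Since $\norm{K_\eps*\delta_y-K_\eps}\le\min(2A,\eps\abs{y}\,\norm{K'})$, it follows that
$$E\norm{K_\eps*(\mu_n^*-\mu_n)}\le6A\beta(s)+2\,E\min\bigl(2A,\,\eps\abs{G}\,\norm{K'}\bigr).$$
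Here $G$ is a sum of at most $2s$ variables distributed as $X_1$, so the last term tends to $0$ with $\eps$, uniformly in $n$. Letting $s\to\infty$ proves the first claim.

Next, $S'=S_{n+n'}-S_n$ is $\G_n$-measurable and has law $\mu_{n'}$. Therefore $\mu_{n+n'}-\mu_n*\mu_{n'}=E\bigl[\delta_{S'}*(\mu_n^*-\mu_n)\bigr]$, which gives \eqref{conv}.
\end{proof}

The following lemma is a weak form of a theorem of Ibragimov \cite[Theorem 18.1.1]{IL}. We derive it from \eqref{conv}.

\begin{lem}\label{stable}
The law of $Y$ is stable, and thus has a bounded density $g$. There is a constant $B\ge1$ such that $b_{n'}\le B\,b_n$ whenever $n'\le3n$.
\end{lem}

\begin{proof}
By \eqref{conv}, $\abs{\phi_{n+n'}(t)-\phi_n(t)\phi_{n'}(t)}\le\eta(\abs{t})$ for $t\neq0$. Hence $(S_{kn}-ka_n)/b_n$ converges in distribution to the sum of $k$ independent copies of $Y$, for each $k$. By the convergence of types theorem, $Y$ is stable.

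If $B$ does not exist, there are $n_j'\le3n_j$ with $b_{n_j'}/b_{n_j}\to\infty$, and then $n_j'\to\infty$ and $n_j\to\infty$. Take $t$ with $\abs{Ee^{itY}}<1$ and let $t_j=t/b_{n_j'}$. Since $t_jb_{n_j}\to0$, we have $\abs{\phi_{n_j}(t_j)}\to1$, so that $\abs{\phi_{3n_j}(t_j)}\to1$. On the other hand, $\abs{\phi_{3n_j}(t_j)}\le\abs{\phi_{n_j'}(t_j)}+o(1)\to\abs{Ee^{itY}}$, a contradiction.
\end{proof}

Let $g_n$ be the density of $Y_n$, and let $\omega(M)=\sup_{T\ge M}\norm{K_T*g-g}$. By (F2), $\omega(M)\to0$ as $M\to\infty$. By scaling,
\begin{gather}\label{flat}
\norm{K_\eps*g_n-g_n}\le\omega(\eps b_n),\qquad\norm{g_n*\delta_x-g_n}\to0,\qquad\hat g_n(t)\to0
\end{gather}
for all $x$ and all $t\ne0$. Given $n\ge2$, we write $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$ in the next lemma and in Subsection \ref{large}.

\begin{lem}\label{weak}
As $n\to\infty$,
\begin{itemize}
\item[(i)] $\sup_{\eps\le M/b_n}\norm{K_\eps*(\mu_n-g_n)}\to0$ for each $M>0$;
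\item[(ii)] $\norm{g_{n_1}*(\mu_{n_2}-g_{n_2})}+\norm{g_{n_2}*(\mu_{n_1}-g_{n_1})}\to0$;
\item[(iii)] $\norm{g_{n_1}*g_{n_2}-g_n}\to0$.
\end{itemize}
\end{lem}

\begin{proof}
The supremum in (i) is at most $A\,\norm{K_{2M/b_n}*(\mu_n-g_n)}$, which tends to $0$ by \eqref{c2}, (F1) and scaling. Part (ii) follows in the same way, since $b_{n_1}/b_{n_2}\in[1/B,B]$ and the corresponding dilations of $g$ form a compact subset of $L^1$. For (iii), let $\eps=M/b_n$. By (i) and \eqref{conv}, $\norm{K_\eps*(g_{n_1}*g_{n_2}-g_n)}\to0$. By \eqref{flat}, the upper limit in (iii) is then at most $2\,\omega(M/B)$. Let $M\to\infty$.
\end{proof}

\section{Convergence in total variation}\label{tv}

Below, $U$ and $V$ are independent of $(X_k)$, and $U$ is uniform on $[0,1]$.

\begin{thm}\label{main}
Assume \eqref{c1}--\eqref{c2}.
\begin{itemize}
\item[(a)] There is $h>0$ such that $d_{TV}(S_n+hU,\,Y_n)\to0$.
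\item[(b)] If $V$ has a density, then $d_{TV}(S_n+V,\,Y_n)\to0$ if and only if $\phi_n(t)\,Ee^{itV}\to0$ for every $t\ne0$.
\item[(c)] $d_{TV}(S_n,Y_n)\to0$ if and only if $d_{TV}(S_n,S_n+x)\to0$ for every $x\in\mathbb{R}$.
\item[(d)] If the $X_k$ are integer valued, then $d_{TV}(S_n,\lfloor Y_n\rfloor)\to0$ if and only if $P(S_n\equiv j\bmod q)\to1/q$ for all integers $j$ and $q\ge1$.
\end{itemize}
\end{thm}

\begin{thm}\label{prok}
Assume \eqref{c1}--\eqref{c2}. Either $\mu_n^*$ is a.s.\ singular with respect to Lebesgue measure for every $n$, or
$$E\norm{\mu_n^*-g_n}\to0.$$
In the second case, $d_{TV}(S_n,Y_n)\to0$.
\end{thm}

For i.i.d.\ variables $\mu_n^*=\mu_n$, so Theorem \ref{prok} is exactly Prokhorov's theorem. If one conditions on the past only, periodicity has to be excluded separately; see Example \ref{period}.

\begin{cor}\label{past}
Assume \eqref{c1}--\eqref{c2}, and suppose that for some $L$ the variable $S_L$ has a conditional density given $(X_k:k\le0)$. Then $d_{TV}(S_n,Y_n)\to0$ if and only if $\phi_n(t)\to0$ for every $t\ne0$.
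\end{cor}

These statements rest on a sharper one, which describes $\mu_n^*$ at all bounded frequencies. Let
$$\Gamma=\bigl\{t\in\mathbb{R}:e^{itS_n}\text{ is a.s.\ equal to a }\G_n\text{-measurable variable, for every }n\bigr\}.$$
This is a closed subgroup of $\mathbb{R}$, and $t\in\Gamma$ if and only if $\abs{\widehat{\mu_n^*}(t)}=1$ a.s.\ for every $n$.

\begin{thm}\label{sharp}
Under \eqref{c1}--\eqref{c2}, the group $\Gamma$ is discrete. If $v\in L^1$ and $\hat v$ has compact support, then
$$E\int_{-\infty}^\infty\Bigl|(v*\mu_n^*)(x)-g_n(x)\sum_{t\in\Gamma}\hat v(t)\,e^{it(S_n-x)}\Bigr|\,dx\to0.$$
\end{thm}

Let us first see how Theorem \ref{main} and Corollary \ref{past} follow.

\begin{proof}[Proof of Theorem \ref{main}]
Let $v$ be the density of $V$. We claim that $d_{TV}(S_n+V,Y_n)\to0$ provided
\begin{gather}\label{ongamma}
\hat v(t)\,\phi_n(t)\to0\qquad\text{for every }t\in\Gamma\setminus\{0\}.
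\end{gather}
Indeed, apply Theorem \ref{sharp} to $K_T*v$ and move the expectation inside the absolute value. The sum over $\Gamma$ has finitely many non-zero terms, and by \eqref{ongamma} only $t=0$ survives. Hence $\norm{K_T*v*\mu_n-g_n}\to0$ for each $T$, and the claim follows from (F2).

(a) Take $h>0$ with $\Gamma\subset(2\pi/h)\mathbb{Z}$. The characteristic function of $hU$ vanishes on $\Gamma\setminus\{0\}$.

(b) Sufficiency follows from the claim, and necessity from $\hat g_n(t)\to0$.

(c) Necessity follows from \eqref{flat}. Conversely, $\abs{\phi_n(t)}\,\abs{1-e^{itx}}\le2\,d_{TV}(S_n,S_n+x)$, so that $\phi_n(t)\to0$ for $t\ne0$. By (b), $d_{TV}(S_n+U,Y_n)\to0$. Moreover, $d_{TV}(S_n,S_n+U)\le\int_0^1d_{TV}(S_n,S_n+x)\,dx\to0$.

(d) Necessity follows from \eqref{flat} again. Conversely, $2\pi\in\Gamma$, so that $\Gamma=(2\pi/q)\mathbb{Z}$ for some integer $q$. By assumption $\phi_n(t)\to0$ on $\Gamma\setminus2\pi\mathbb{Z}$. Thus \eqref{ongamma} holds for $V=U$, and it remains to note that $S_n=\lfloor S_n+U\rfloor$ a.s.
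\end{proof}

\begin{proof}[Proof of Corollary \ref{past}]
Only sufficiency needs a proof. Let $f$ be the conditional density and $v_\delta$ the density of $\delta U$. Conditioning on $(X_k:k\le n-L)$ gives
$$\norm{v_\delta*\mu_n-\mu_n}\le E\norm{v_\delta*f-f}\qquad\text{for all }n\ge L.$$
The right-hand side tends to $0$ with $\delta$, while $\norm{v_\delta*\mu_n-g_n}\to0$ for each $\delta$ by Theorem \ref{main}(b).
\end{proof}

It remains to prove Theorems \ref{sharp} and \ref{prok}. We treat separately the scales between a large constant and $b_n$, and the bounded scales.

\subsection{Large scales}\label{large}

Condition \eqref{c2} controls the frequencies of order $1/b_n$. Together with \eqref{conv}, it shows that any single dyadic band of small frequencies $t\gg1/b_n$ contributes little to the total variation. But there are about $\log b_n$ such bands, and no rate is available to add up their contributions. We therefore treat them all at once, by showing that the error is essentially squared when $n$ is doubled. The next lemma is the key step of the paper.

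\begin{lem}\label{key}
$\displaystyle\lim_{\eps\to0}\,\limsup_n\,E\norm{K_\eps*\mu_n^*-g_n}=0.$
\end{lem}

\begin{proof}
By Lemma \ref{semi}, we may replace $\mu_n^*$ with $\mu_n$. Fix $\tau\in(0,1/2)$, and choose $M$ so large that $w:=\omega(M/B)$ satisfies $(2A+2)\,w<\tau/2$. For an integer $N$, define
$$\eps=M/b_N,\qquad u_n=K_\eps*\mu_n-g_n,\qquad H=K_{2\eps}-K_\eps.$$
In this proof, $o(1)$ denotes a quantity that tends to $0$ as $N\to\infty$, uniformly in $n\ge N$. In particular $\eta(\eps)$ and $\eta(4\eps)$ are $o(1)$. By Lemma \ref{stable} and \eqref{flat},
\begin{gather}\label{gw}
\norm{K_\eps*g_n-g_n}\le w\qquad\text{for all }n\ge N.
\end{gather}

\emph{The first values of $n$.} If $N\le n<2N$, then $\eps\le BM/b_n$. Hence, Lemma \ref{weak}(i) and \eqref{gw} give
\begin{gather}\label{start}
\norm{u_n}\le w+o(1).
\end{gather}

\emph{The top band.} By Lemma \ref{weak}(i) and \eqref{flat},
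$$\norm{H*\mu_N}\le\norm{H*g_N}+o(1)\le2w+o(1).$$
For $n>N$, the identity $H=H*K_{4\eps}$ and \eqref{conv} yield
$$\norm{H*\mu_n}\le\norm{H*\mu_N*\mu_{n-N}}+2A\,\eta(4\eps).$$
Therefore,
\begin{gather}\label{band}
\norm{H*\mu_n}\le2w+o(1)\qquad\text{for all }n\ge N.
\end{gather}

\emph{Squaring.} Let $n\ge2N$, so that $n_1,n_2\ge N$. Since $K_\eps=K_\eps*K_{2\eps}=K_\eps*K_\eps+K_\eps*H$,
$$K_\eps*\mu_{n_1}*\mu_{n_2}=(g_{n_1}+u_{n_1})*(g_{n_2}+u_{n_2})+(K_\eps*\mu_{n_1})*(H*\mu_{n_2}).$$
By \eqref{conv}, the left-hand side is within $o(1)$ of $K_\eps*\mu_n$. By \eqref{band}, the last term has norm at most $2Aw+o(1)$. Next,
$$g_{n_1}*u_{n_2}=K_\eps*g_{n_1}*(\mu_{n_2}-g_{n_2})+g_{n_1}*(K_\eps*g_{n_2}-g_{n_2})$$
has norm at most $w+o(1)$, by Lemma \ref{weak}(ii) and \eqref{gw}. The same is true of $g_{n_2}*u_{n_1}$. Finally, $g_{n_1}*g_{n_2}$ is within $o(1)$ of $g_n$ by Lemma \ref{weak}(iii). Altogether,
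\begin{gather}\label{square}
\norm{u_n}\le\norm{u_{n_1}}\,\norm{u_{n_2}}+(2A+2)\,w+o(1).
\end{gather}

Now fix $N$ so large that the right-hand side of \eqref{start} is at most $\tau$, and the last two terms of \eqref{square} add up to at most $\tau/2$. Since $\tau^2+\tau/2\le\tau$, induction gives $\norm{u_n}\le\tau$ for all $n\ge N$. For any $\eps'\le\eps/2$,
$$K_{\eps'}*\mu_n-g_n=K_{\eps'}*u_n+(K_{\eps'}*g_n-g_n).$$
Thus $\limsup_n\norm{K_{\eps'}*\mu_n-g_n}\le A\tau$ for all sufficiently small $\eps'$. As $\tau$ is arbitrary, the lemma is proved.
\end{proof}

\begin{rem}
The bound for $\mu_n$ just obtained uses only \eqref{c2} and \eqref{conv}, with some $\eta(\eps)\to0$. It therefore applies to any random variables $T_n$ in place of $S_n$, provided $T_{n+n'}$ can be coupled with the sum of independent copies of $T_n$ and $T_{n'}$ so that the differences form a tight family.
\end{rem}

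\subsection{Bounded scales and proof of Theorem \ref{sharp}}

Here we resample a block of fixed length, conditionally on all the other variables, and average over the position of the block. The use of resampling to smooth a sum is borrowed from R\"ollin and Ross \cite{RR}. Invariance of the law of $S_n$ under fixed shifts was studied earlier, by coupling, in Berbee \cite{BERBEE}.

\begin{lem}\label{move}
Let $\lambda$ be a measurable function of $(X_k)$ with values in the separable Banach space $L^1\oplus\mathbb{C}\,\delta_0$, such that $E\norm{\lambda}<\infty$. If $E(\delta_{S_L}*\lambda\mid\G_L)=0$ for some $L$, then
$$E\norm{(E\lambda)*\mu_n^*}\to0.$$
\end{lem}

\begin{proof}
For $0\le j\le n-L$, let $\lambda_j$ be the same function of the shifted sequence $(X_{k+j}:k\in\mathbb{Z})$, and let $\bar\lambda_n$ be the average of these $\lambda_j$. The $\sigma$-field generated by the $X_k$ with $k\notin(j,j+L]$ contains $\G_n$ and makes $S_n-(S_{j+L}-S_j)$ measurable. Hence $E(\delta_{S_n}*\lambda_j\mid\G_n)=0$ for each $j$, and
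$$(E\lambda)*\mu_n^*=E\bigl(\delta_{S_n}*(E\lambda-\bar\lambda_n)\mid\G_n\bigr).$$
The expected norm of the right-hand side is at most $E\norm{E\lambda-\bar\lambda_n}$. This tends to $0$ by the mean ergodic theorem, which extends to Bochner integrable variables through approximation by simple functions.
\end{proof}

\begin{lem}\label{off}
If $v\in L^1$ and the support of $\hat v$ is compact and disjoint from $\Gamma$, then $E\norm{v*\mu_n^*}\to0$.
\end{lem}

\begin{proof}
Let $\nu_L=E(\mu_L^**\delta_{-S_L})$. Then $\hat\nu_L(t)=E\abs{\widehat{\mu_L^*}(t)}^2$. So each $t\notin\Gamma$ has a neighborhood on which $\hat\nu_L<1$ for some $L$. After multiplying $\hat v$ by a smooth partition of unity, we may assume that $\hat\nu_L<1$ on the support of $\hat v$ for one $L$. By (F3), $v=w*(\nu_L-\delta_0)$ with $w\in L^1$. Define
$$\lambda=w*(\mu_L^**\delta_{-S_L}-\delta_0).$$
Then $E\lambda=v$ and $E(\delta_{S_L}*\lambda\mid\G_L)=w*(\mu_L^*-\mu_L^*)=0$. Lemma \ref{move} applies.
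\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By Lemma \ref{key}, there is $\eps>0$ with $\limsup_nE\norm{K_\eps*\mu_n^*-g_n}<1$. Since $\hat g_n(t)\to0$, we get $\limsup_nE\abs{\widehat{\mu_n^*}(t)}<1$ for $0<\abs{t}\le\eps$. Hence $\Gamma$ is discrete.

Let $\Gamma_v$ be the finite set of points of $\Gamma$ in the support of $\hat v$. Let $\eps$ be so small that the intervals $[t-2\eps,t+2\eps]$, $t\in\Gamma$, are disjoint. Put $e_t(x)=e^{-itx}$. The transform of $e_tK_\eps$ equals $1$ near $t$, so Lemma \ref{off} applies to
$$v-\sum_{t\in\Gamma_v}v*(e_tK_\eps).$$
If $t\in\Gamma$, then a.s.\ $e^{ity}=e^{itS_n}$ for $\mu_n^*$-almost all $y$. Therefore
$$(e_tK_\eps)*\mu_n^*=e^{itS_n}\,e_t\cdot(K_\eps*\mu_n^*).$$
Also, $\norm{v*(e_tg_n)-\hat v(t)\,e_tg_n}\le\int\abs{v(y)}\,\norm{g_n*\delta_y-g_n}\,dy\to0$. Consequently, the upper limit of the expectation in the theorem is at most
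$$\operatorname{card}(\Gamma_v)\,\norm{v}\,\limsup_nE\norm{K_\eps*\mu_n^*-g_n}.$$
Let $\eps\to0$ and use Lemma \ref{key}.
\end{proof}

\subsection{Proof of Theorem \ref{prok}}
Suppose that $\mu_L^*$ is non-singular with positive probability. If $\Gamma$ contained some $t\ne0$, then $\mu_L^*$ would a.s.\ be carried by a countable set. Hence $\Gamma=\{0\}$. By Theorem \ref{sharp} and (F2),
\begin{gather}\label{anyv}
E\norm{v*\mu_n^*-g_n}\to0\qquad\text{for every probability density }v.
\end{gather}

Let $f$ be the density of the absolutely continuous part of $\mu_L^*$, let $p=\norm{f}$, and let $\rho\in[0,1]$ be the Radon--Nikodym derivative of that part with respect to $\mu_L^*$. We take $\G_L\otimes\mathcal{B}(\mathbb{R})$-measurable versions of $f$ and $\rho$, and define
$$\lambda=\rho(S_L)\,\bigl(f*\delta_{-S_L}-p\,\delta_0\bigr).$$
Since $E(\rho(S_L)\mid\G_L)=p$ and $E(\rho(S_L)\,\delta_{S_L}\mid\G_L)=f$,
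$$E(\delta_{S_L}*\lambda\mid\G_L)=pf-pf=0.$$
Moreover, $E\lambda=E(p^2)\,(v-\delta_0)$, where $E(p^2)>0$ and $v$ is a probability density. By Lemma \ref{move}, $E\norm{v*\mu_n^*-\mu_n^*}\to0$. Together with \eqref{anyv}, this gives $E\norm{\mu_n^*-g_n}\to0$. The last assertion of the theorem follows from $\mu_n=E\mu_n^*$.\qed

\section{Relative entropy and examples}\label{ent}

Let $\varphi$ be the standard normal density. If $W$ has density $p$, let $\Ent(W)=\int p\log(p/\varphi)$, and let $\Ent(W)=\infty$ if $W$ has no density.

\begin{thm}\label{barron}
Let $(X_k)$ be stationary and $\psi$-mixing, with $EX_1=0$ and $EX_1^2<\infty$. Suppose that $\sigma_n^2=ES_n^2\to\infty$ and $S_n/\sigma_n\dto Z$. Suppose also that, for some $L$, the variable $S_L$ has a conditional density $f$ given $(X_k:k\le0)$, and $E\log^+f(S_L)<\infty$. Then
$$\Ent(S_n/\sigma_n)\to0\quad\Longleftrightarrow\quad\phi_n(t)\to0\ \text{ for every }t\ne0.$$
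\end{thm}

For $L=1$, the condition on $f$ says that the differential entropy rate is finite. In the $m$-dependent case, the CLT is automatic as soon as $\lim_n\sigma_n^2/n>0$; see \cite{DIAN}. In the i.i.d.\ case the condition on $\phi_n$ is automatic too, and one recovers Barron's theorem. The proof needs a bound on the concentration function $Q_n=\sup_xP(x\le S_n\le x+1)$.

\begin{lem}\label{conc}
If $(X_k)$ is stationary and $\psi$-mixing and \eqref{c2} holds, then $\sup_nb_nQ_n<\infty$.
\end{lem}

\begin{proof}
Take $s\ge1$ such that the law of $\bigl((X_k:k\le0),(X_k:k>s)\bigr)$ is at most twice the product of its marginals. Take $R$ with $P(\abs{S_s}>R)\le1/4$. Given a large $n$, let $J=\lfloor n/(6s)\rfloor$, and for $0\le j<J$ define
$$k_j=\lfloor n/3\rfloor+2js,\qquad r_j=n-k_j-s\ge n/3,\qquad G_j=S_{k_j+s}-S_{k_j}.$$
For $j\le J$, let $\Omega_j$ be the event that $\abs{G_i}>R$ for all $i<j$. By the choice of $s$ and $R$, we have $P(\Omega_j)\le2^{-j}$. We cut the sum at the first $j$ with $\abs{G_j}\le R$. With $I=[x-R,x+1+R]$, this gives
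$$P(x\le S_n\le x+1)\le2^{-J}+2\sum_{j<J}P\bigl(\Omega_j,\ S_{k_j}+S'_{r_j}\in I\bigr),$$
where $S'_{r_j}$ is a copy of $S_{r_j}$ independent of $(X_k)$.

In what follows, $C$ denotes constants that do not depend on $n$, $x$, $j$ or $j_0$. The $j$th probability is at most $C\,2^{-j}Q_{r_j}$. To get a second bound, take $h$ from Theorem \ref{main}(a), drop $\Omega_j$, add $hU$ to $S_{k_j}$, and enlarge $I$ by $h$. Since $g$ is bounded, the $j$th probability is at most
$$C/b_{k_j}+C\,\theta_nQ_{r_j},\qquad\text{where }\theta_n=\sup_{k\ge\lfloor n/3\rfloor}d_{TV}(S_k+hU,Y_k)\to0.$$
Use the second bound for $j<j_0$ and the first for $j\ge j_0$. By Lemma \ref{stable},
$$b_nQ_n\le2^{-J}b_n+Cj_0+C\,\bigl(j_0\theta_n+2^{-j_0}\bigr)\max_{r<n}b_rQ_r.$$
The same lemma shows that $b_n$ grows at most polynomially, so $2^{-J}b_n$ is bounded. For a suitable $j_0$, the coefficient of the maximum is at most $1/2$ for all large $n$. The conclusion follows by induction.
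\end{proof}

\begin{proof}[Proof of Theorem \ref{barron}]
Necessity follows from Pinsker's inequality. Conversely, suppose $\phi_n(t)\to0$ for all $t\neq0$. By Corollary \ref{past}, $d_{TV}(S_n/\sigma_n,Z)\to0$. For $n\ge L$, let $p_n$ be the density of $S_n$ and $\Lambda_n=\log\bigl(\sigma_np_n(S_n)\bigr)$. Convergence in total variation implies that $\sigma_np_n(S_n)/\varphi(S_n/\sigma_n)\to1$ in probability, so that $\Lambda_n\dto\log\varphi(Z)$. Moreover,
$$0\le\Ent(S_n/\sigma_n)=E\Lambda_n-E\log\varphi(Z).$$
By Fatou's lemma, it suffices to show that $(\Lambda_n^+)$ is uniformly integrable.

Let $v(x)=e^{-\abs{x}}/2$. By Lemma \ref{conc}, there is a constant $C$ with $\sigma_n\,(p_n*v)\le C$ for all $n$. Conditioning on $(X_k:k\le n-L)$ represents the pair $(p_n,p_n*v)$ as a mixture of translates of copies of the pair $(f,f*v)$. For each $T>0$, the function $(a,b)\mapsto a\log^+\bigl(a/(Tb)\bigr)$ is convex. Hence, by Jensen's inequality,
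$$E\bigl(\Lambda_n-\log(CT)\bigr)^+\le E\log^+\frac{p_n(S_n)}{T\,(p_n*v)(S_n)}\le E\log^+\frac{f(S_L)}{T\,(f*v)(S_L)}.$$
Using Jensen's inequality once more,
$$-\log\,(f*v)(S_L)\le\log2+\abs{S_L}+E\bigl(\abs{S_L}\mid X_k,\,k\le0\bigr),$$
which is integrable. So the last expectation is finite, and it tends to $0$ as $T\to\infty$ by dominated convergence. Since it does not depend on $n$, the proof is complete.
\end{proof}

We turn to examples. The first shows that the hypothesis of Theorem \ref{prok} can be very easy to check.

\begin{ex}
Let $(\xi_k)$ be a stationary, aperiodic, Harris recurrent Markov chain whose transition kernel has a density with respect to the invariant law. Let $X_k=F(\xi_k)$, and suppose that the law of $X_1$ is non-singular. Then \eqref{c1} holds; see \cite{BRAD}. The conditional law of $\xi_1$ given $(\xi_k:k\ne1)$ is absolutely continuous with respect to the invariant law. It follows that $\mu_1^*\ll\mu_1$ a.s. Since $E\mu_1^*=\mu_1$, the measure $\mu_1^*$ is non-singular with positive probability. Thus, \emph{every} limit theorem of the form \eqref{c2} for such a chain holds in total variation, whatever its speed of ergodicity and the tails of $X_1$.
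\end{ex}

\begin{ex}\label{period}
The condition on $\phi_n$ cannot be omitted in Corollary \ref{past} or Theorem \ref{barron}. Let $X_k=\xi_k+\zeta_k-\zeta_{k-1}$, where the $\xi_k$ are random signs, the $\zeta_k$ are standard normal, and all are independent. This sequence is $1$-dependent, and $X_1$ has a bounded conditional density given the past. However, $\abs{\phi_n(\pi)}=e^{-\pi^2}$ for all $n$.
\end{ex}

In view of Example \ref{period}, one might expect Prokhorov's theorem to hold in its original form once periodicity is excluded. This fails as badly as possible.

\begin{thm}\label{counter}
Let $r\ge2$. There is a stationary $1$-dependent sequence of the form $X_k=F(\xi_{k-1},\xi_k)$, with $(\xi_k)$ i.i.d., such that
\begin{itemize}
\item[(i)] $X_1,\ldots,X_r$ are independent and uniform on $[0,1]$;
\item[(ii)] $(X_1,\ldots,X_n)$ has a bounded density for every $n$;
\item[(iii)] $\phi_n(t)\to0$ exponentially fast for every $t\ne0$;
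\item[(iv)] with $W_n=(S_n-n/2)/\sqrt{n/12}$, we have $d_{TV}(W_n,Z)\ge1-20/n$ for all $n>r$.
\end{itemize}
\end{thm}

Here $W_n$ is the standardized sum, and $W_n\dto Z$ by \cite{HOEROB}. By (ii), $\Ent(W_n)<\infty$ for all $n$, so Barron's theorem fails as well. The proof also shows that the quantity $l_n$ in \eqref{jpr} is finite for all $n\ge3$.

\begin{proof}
We first construct a sequence of random digits that looks i.i.d.\ on windows shorter than $n$, but has a small bias on windows of length $n$. The idea of obtaining a $1$-dependent law from the powers of an operator comes from \cite{VALK}.

Fix integers $n,q\ge3$. Let $\eps_{k,a}$, for $k\in\mathbb{Z}$ and $1\le a<n$, be independent random signs, and put $\eps_{k,0}=\eps_{k,n}=1$. Define
$$\kappa_k=\frac1{2n}\sum_{a=1}^n\eps_{k-1,a-1}\,\eps_{k,a},\qquad\text{so that }\abs{\kappa_k}\le1/2.$$
Given the signs, let the $D_k$ be independent, with
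$$P(D_k=d\mid\text{signs})=\frac{1+\kappa_k\cos(2\pi d/q)}{q},\qquad d=0,\ldots,q-1.$$
Expand $\kappa_1\cdots\kappa_l$ for $1\le l\le n$, choosing the index $a_k$ in the $k$th factor. A term has non-zero mean only if $a_1=1$, $a_{k+1}=a_k+1$ for $k<l$, and $a_l=n$. Hence $E(\kappa_1\cdots\kappa_l)$ equals $0$ if $l<n$, and equals $(2n)^{-n}$ if $l=n$. Since $(\kappa_k)$ is $1$-dependent, it follows that $D_1,\ldots,D_{n-1}$ are independent and uniform, whereas
\begin{gather}\label{bias}
E\,e^{2\pi i(D_1+\cdots+D_n)/q}=E\prod_{k=1}^n\frac{\kappa_k}2=(4n)^{-n}=:c_n.
\end{gather}

Now let $(n(j):j\ge1)$ be the non-decreasing sequence in which each $n>r$ appears exactly $J_n=n/c_n^2$ times. Put $q_j=32\,n(j)/c_{n(j)}$, $R_0=1$ and $R_j=q_1\cdots q_j$. For $j\ge1$, let $(D_k^{(j)}:k\in\mathbb{Z})$ be independent sequences as above, with parameters $n(j)$ and $q_j$. Define
$$X_k=\sum_{j\ge1}D_k^{(j)}/R_j.$$
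Then $X_k=F(\xi_{k-1},\xi_k)$, where $\xi_k$ collects all the signs with first index $k$ and the randomness used to draw the digits $D_k^{(j)}$.

On the window $\{1,\ldots,n\}$, all digits with $n(j)>n$ are independent and uniform. Thus $(X_1,\ldots,X_n)$ is the sum of a vector with finitely many values and of an independent vector that is uniform on a cube. If $n\le r$, the first vector is $0$ and the cube is $[0,1]^n$. This proves (i) and (ii), and also gives $\abs{\phi_n(t)}=O(\abs{t}^{-n})$ for fixed $n$.

Given all the signs, the digits are independent, and $D_k^{(j)}$ takes each of its values with probability at least $1/(2q_j)$. For $t\ne0$, choose $j$ with $\abs{t}<2\pi R_j$. The conditional characteristic function of $D_k^{(j)}/R_j$ at $t$ then has modulus at most some constant $\theta<1$. Hence $\abs{\phi_n(t)}\le\theta^n$, which is (iii).

For (iv), fix $n>r$ and consider the $1$-periodic function
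$$T(x)=\frac1{J_n}\sum_{j:\,n(j)=n}\cos(2\pi R_{j-1}x).$$
Modulo $1$, the number $R_{j-1}S_n$ differs from $\sum_{k=1}^nD_k^{(j)}/q_j$ by at most $n/q_j$, and $2\pi n/q_j<c_n/4$ when $n(j)=n$. By \eqref{bias}, $T(S_n)$ is therefore within $c_n/4$ of an average of $J_n$ independent variables with mean $c_n$ and modulus at most $1$. By Chebyshev's inequality,
$$P\bigl(T(S_n)<c_n/2\bigr)\le\frac{16}{J_nc_n^2}=\frac{16}n.$$
On the other hand, let $Y_n\sim N(n/2,n/12)$. Its density $g_n$ is unimodal and bounded by $1$, so that $\sum_{k\in\mathbb{Z}}g_n(x+k)\le2$. The frequencies $R_{j-1}$ are distinct positive integers, and hence $E\,T(Y_n)^2\le2\int_0^1T(x)^2\,dx=1/J_n$. Thus $P\bigl(T(Y_n)\ge c_n/2\bigr)\le4/n$, and (iv) follows.
\end{proof}

Two questions are left open. The first is whether Theorem \ref{main} remains true for strongly mixing sequences; Lemma \ref{semi} is the only step that would need a substitute. The second concerns rates. By Theorem \ref{counter}, bounded finite-dimensional densities give no rate at all. We do not know whether, for a bounded stationary $m$-dependent sequence, finite Fisher information of the conditional law of $X_1$ given $\G_1$ implies $d_{TV}(S_n,Y_n)=O(n^{-1/2})$ with the usual standardization.

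\end{document}
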